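\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\ftf{facet-to-facet}
\def\la{\lambda}
\def\R{\mathbb{R}}
\def\VE{\mu_{VE}}
\def\EP{\mu_{EP}}
\def\PV{\mu_{PV}}
\def\ds{\displaystyle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\stmt}[1]{\medskip\noindent{\sc #1:}}

\begin{document}
\begin{center}
{\Large\textbf{A short proof of the constraints on the\\[1mm]
topological parameters of spatial tessellations}}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A stationary tessellation of $\R^3$ by convex polyhedra, not necessarily
\ftf, has seven basic topological parameters. Cowan and Weiss found a
system of constraints on these parameters, using a theory of `books with
spines' to classify the structures that can surround a vertex. This paper
proves their theorem in full without that theory. A count of flat angles
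and semicircles on a small sphere about the vertex takes its place.
Euler's formula then gives two lower and two upper bounds for the mean
number of $\pi$-edges at a vertex, and the remaining constraints on the
interior parameters come from comparing these bounds. All the mean-value
identities that we need are derived along the way.
\end{abstract}

\section*{1. Introduction}

This paper concerns \emph{random stationary tessellations} of $\R^3$. A
tessellation is a locally finite covering of space by compact convex
polyhedra, the \emph{cells}, whose interiors are non-empty and pairwise
disjoint. It is \emph{\ftf} if each facet of each cell is also a facet of
another cell. Weiss and Cowan \cite{wc} described the mean combinatorial
structure of a general tessellation by seven parameters, and Cowan and
Weiss \cite{cw} established constraints on them. Our purpose is to give a
simpler, self-contained proof of those constraints.

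\head{Primitive elements} For $y\in\R^3$, let $D(y)$ be the intersection of
the cells that contain $y$. The sets $D(y)$ of dimension $0,1,2$ and $3$
are the \emph{vertices, edges, plates} and \emph{cells} (see
\cite[Section 3.1]{tw}). They form the classes $V,E,P$ and $Z$. The
intensity $\la_X$ is the mean number of centroids of members of $X$ per
unit volume. The mean adjacency $\mu_{XY}$ is the mean number of members of
$Y$ that contain, or are contained in, the typical member of $X$. These
quantities are assumed finite; the intensities are positive because no
class is empty. The three \emph{cyclic parameters} are $\VE,\EP$ and $\PV$.

\head{Faces and the interior parameters} Following \cite{cw}, we say that a
cell has \emph{apices, ridges} and \emph{facets}, and that a polygon has
\emph{corners} and \emph{sides}. Faces are counted once for each cell or
plate that owns them, and `interior' means relative interior. The four
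\emph{interior parameters} are:
\begin{itemize}
\item $\xi$, the proportion of edges that are \emph{$\pi$-edges}, meaning
that their interior lies in the interior of a facet;
\item $\kappa$, the proportion of vertices interior to a facet;
\item $\psi$, the mean number of ridges to which the typical vertex is
interior;
\item $\tau$, the mean number of plate-sides to which the typical vertex is
interior.
\end{itemize}

\head{The constraints} The result to be proved is Theorem 1 of \cite{cw}.

\stmt{Theorem 1} {\sc Main result.} {\itshape Every stationary tessellation
has $\VE\ge4$ and $\EP\ge3$. It is almost surely \ftf\ if and only if
$\xi=0$.

\underline{Facet-to-facet case}: Here $\kappa=\psi=\tau=0$, and
\begin{equation}\label{ftf}
\EP\le6\Bigl(1-\frac2{\VE}\Bigr)<6;\qquad
3\le\PV<\frac{\VE\EP}{\VE-2}\le6.
\end{equation}

\underline{Non \ftf\ case}: Here $\xi>0$, and \eqref{ftf} holds for some
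tessellations but fails for many others. All of them satisfy
\begin{equation}\label{non}
\begin{cases}
\ 3\le\PV<\ds\frac{\VE\EP}{\VE-2}<6
 &\text{if }\EP<6\Bigl(1-\ds\frac2{\VE}\Bigr);\\[4mm]
\ \ds\frac{\VE\EP}{2(\VE-2)}<\PV<\frac{\VE\EP}{\VE-2}
 &\text{if }\EP\ge6\Bigl(1-\ds\frac2{\VE}\Bigr).
\end{cases}
\end{equation}
The two bounds in the second line equal $3$ and $6$ if $\EP=6(1-2/\VE)$,
and exceed $3$ and $6$ if $\EP$ is larger. The parameters $\psi$ and $\tau$
satisfy
\begin{equation}\label{psi}
0\le\psi\le
\begin{cases}
\ \VE-2+\ds\frac{\VE\EP}2\Bigl(1-\frac4{\PV}\Bigr)
 &\text{if }\PV\le\ds\frac{2\VE\EP}{3\VE-8};\\[4mm]
\ \ds\frac{\VE}4+\frac{\VE\EP}2\Bigl(1-\frac3{\PV}\Bigr)
 &\text{if }\PV\ge\ds\frac{2\VE\EP}{3\VE-8},
\end{cases}
\end{equation}
\begin{multline}\label{tau}
\max\Bigl[0,\ \psi-\frac{\VE}2,\
\frac\psi2+\frac{\VE}4\Bigl(\EP-6\Bigl(1-\frac2{\VE}\Bigr)\Bigr)\Bigr]\\
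\le\ \tau\ \le\
\min\Bigl[\psi,\ \frac{\VE\EP}2\Bigl(1-\frac3{\PV}\Bigr)\Bigr].
\end{multline}
Finally, $\kappa$ and $\xi$ satisfy
\begin{equation}\label{kap}
0\le\kappa\le
\min\Bigl[1,\ \VE-2+\frac{\VE\EP}2\Bigl(1-\frac4{\PV}\Bigr)-\psi\Bigr],
\end{equation}
\begin{multline}\label{xi}
\max\Bigl[\frac{2(\psi-\tau)+3\kappa}{\VE},\
\frac{4\psi+6\kappa}{\VE}-2\EP\Bigl(1-\frac3{\PV}\Bigr)\Bigr]\\
\le\ \xi\ \le\
\min\Bigl[1,\ 3-\frac{\EP}2+\frac{\psi-6+3\kappa}{\VE}\Bigr].
\end{multline}}

\head{The relationship with earlier work} The only earlier proof that we
know is the one in \cite{cw}. It has three ingredients: mean-value formulae
imported from \cite{wc}, some of which go back to Radecke \cite{rad}; a
case analysis of the `books' that can meet at a vertex, with their spines,
pages and covers; and an examination of numerous candidate bounds, several
of which turn out to be redundant.

We owe to \cite{cw} the statements of the vertex inequalities in Lemmas 1
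and 2, the idea of applying polyhedral inequalities to the typical cell,
and the examples. The identities \eqref{euler}, \eqref{angles},
\eqref{coords} and \eqref{zeta} below are, in mean-value form, known from
\cite{wc}. Cutting a tiling with a small sphere is also a familiar device;
Frettl\"oh and Glazyrin \cite{fg} use it for tilings that are not
face-to-face. The contribution here is the direct proof of the vertex
inequalities, together with a shorter route from them to the theorem. No
result of \cite{cw} or \cite{wc} is assumed.

\head{Our strategy} Section 2 supplies the examples that the theorem calls
for. The geometry at a single vertex is dealt with in Section 3. In Section
4 we average, using coordinates in which every inequality is linear.
Sections 5 and 6 then read off the theorem. Two standard facts are recorded
first.

\stmt{Remark 1} {\itshape Near a point $y$, the cells containing $y$ agree
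with $y+C_1,\dots,y+C_k$, where the $C_i$ are convex cones that tile
$\R^3$. The intersection of these cones is a linear subspace. Indeed, let
$u$ lie in all of them and let $w$ be interior to $C_i$. If $w-u\in C_j$
then $w\in C_j$, so $j=i$; hence $C_i-u\subseteq C_i$ and $-u\in C_i$. Thus
$y$ is interior to $D(y)$. A polyhedron has the same cone at all interior
points of any convex subset, so the same cells surround every interior
point of $D(y)$.

It follows that the interiors of the primitive elements partition space,
and that the boundary of each element is a union of elements of lower
dimension. In particular, apices and plate-corners are vertices. A plate
lies in two cells. Around an edge, the cones are $k\ge3$ wedges of angle at
most $\pi$, separated by $k$ plates; so $\EP\ge3$. At most one of these
angles equals $\pi$, and the edge is a $\pi$-edge exactly when one does.}

\stmt{Remark 2} {\itshape Suppose that a translation-invariant rule selects
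pairs of elements, possibly with multiplicities. The mean number of pairs
per unit volume is the same whether we locate a pair at the centroid of its
first member or of its second (compare \cite[Theorem 5.1]{mol}). For if
$N(A,B)$ is the expected number of pairs with these centroids in $A$ and
$B$ respectively, and $Q=[0,1)^3$, then stationarity gives
$\sum_{j\in\mathbb Z^3}N(Q,Q+j)=\sum_{j\in\mathbb Z^3}N(Q-j,Q)$.}

\section*{2. Examples}

We use the \emph{column tessellations} of \cite{cw} and \cite{nwc}. Take a
periodic side-to-side tiling of the plane by convex polygons, with a
uniformly random shift. Erect a vertical column on each tile and cut it
horizontally at unit spacing, the offsets of the columns being independent
and uniform.

Every vertex has two vertical and two horizontal edges. A horizontal edge
is a $\pi$-edge and lies in three plates. Above a planar vertex of valency
$k$ there are $k$ vertical edges per unit height, each lying in $k$ plates.
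So the tessellation is not \ftf\ and, summing over the planar vertices in
one period,
\[
\VE=4,\qquad \EP=\frac12\Bigl(3+\frac{\sum k^2}{\sum k}\Bigr).
\]
\begin{itemize}
\item \textbf{Example 1:} The hexagonal tiling gives $\EP=3=6(1-2/\VE)$.
The rest of \eqref{ftf} then follows from \eqref{non}, which is proved in
Section 5.
\item \textbf{Example(s) 2:} Any planar vertex of valency above $3$ makes
$\EP>3$, so that \eqref{ftf} fails. For instance, divide each square of the
square lattice into $4n$ triangles by joining its centre to equally spaced
boundary points, corners included. Then $\sum k=12n$ and
$\sum k^2\ge16n^2$, so $\EP$ is unbounded in this family.
\end{itemize}

\section*{3. The spherical map at a vertex}

Fix a vertex $v$. Take a sphere centred at $v$, so small that the
tessellation is conical within it, and rescale it to radius $1$. By Remark
1, the edges, plates and cells at $v$ cut out the \emph{nodes, arcs} and
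\emph{regions} of a map on this sphere. Every node has valency at least
$3$. Every arc is part of a great circle and has length at most $\pi$; we
call it \emph{long} if its length is $\pi$ and \emph{short} otherwise.

A region is a \emph{hemisphere}, a \emph{lune} or a \emph{polygon},
according as $v$ is interior to a facet, interior to a ridge, or an apex of
the corresponding cell. A polygon contains no antipodal pair of points.
Each region has an angle at each node on its boundary, and we call this
angle \emph{flat} if it equals $\pi$. A node has at most one flat angle.
Table 1 names the quantities to be counted.

\begin{center}
\begin{tabular}{|l|l||c|}
\hline
In the tessellation & On the sphere & Number\\\hline\hline
edge ending at $v$ & node & $e_v$\\
$\pi$-edge ending at $v$ & flat angle & $x_v$\\
plate containing $v$ & arc & $p_v$\\
plate with $v$ interior to a side & long arc & $\tau_v$\\
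cell with $v$ interior to a facet & hemisphere & $\kappa_v$\\
cell with $v$ interior to a ridge & lune & $\psi_v$\\
cell with $v$ as an apex & polygon & $a_v$\\
ridge ending at $v$ & corner of a polygon & $b_v$\\\hline
\end{tabular}

\smallskip
{\small Table 1: The structure at $v$ and its trace on the sphere.}
\end{center}

\stmt{Lemma 1} {\itshape Every vertex has $\kappa_v\le1$, $e_v\ge4$ and
$\tau_v\le\psi_v$. The last inequality is strict if $\kappa_v=0<\psi_v$.}

\stmt{Proof} Two hemispheres would fill the sphere and make $v$ interior to
a plate, so $\kappa_v\le1$.

Only lunes and hemispheres can have long arcs on their boundaries; thus
$\tau_v=0$ if $\psi_v+\kappa_v=0$. Suppose that $\psi_v+\kappa_v\ge1$. A
lune or hemisphere has perimeter $2\pi$, so it has at most two long arcs.
We claim that one of these regions has fewer. If not, start in any of them.
It is bounded by two long arcs with common ends $\pm u$. Crossing one of
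these arcs leads to another lune or hemisphere, again bounded by two long
arcs with ends $\pm u$. Continuing right round the axis, we find that every
region contains $u$. Then $D(v)$ contains a segment, although $v$ is a
vertex. This proves the claim. Since each long arc borders two regions, we
obtain $2\tau_v<2(\psi_v+\kappa_v)$, that is,
$\tau_v\le\psi_v+\kappa_v-1$. Both assertions about $\tau_v$ follow.

There is a short arc, either on a polygon or on the region given by the
claim. Let $u$ and $w$ be its ends. If $-u$ and $-w$ are both nodes, we
have four nodes. If $-u$, say, is not a node, then the three or more arcs
at $u$ are all short, so they lead to distinct nodes. In either case
$e_v\ge4$.\hfill$\square$

\stmt{Lemma 2} {\itshape At every vertex,
\begin{align}
x_v+2\tau_v&\ge2\psi_v+3\kappa_v,\label{score}\\
a_v+\psi_v+\kappa_v&=p_v-e_v+2,\label{euler}\\
b_v+x_v+2\psi_v&=2p_v.\label{angles}
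\end{align}}

\stmt{Proof} Let each region score one point for each of its flat angles
and one for each of its long arcs. The total score is $x_v+2\tau_v$. Each
of the two sides of a lune either is a long arc or has a node in its
interior, where the angle is flat. So a lune scores at least $2$. The
boundary of a hemisphere has either at least three nodes, or two nodes and
two long arcs, and all its angles are flat. So a hemisphere scores at least
$3$. This proves \eqref{score}.

The regions are discs, and \eqref{euler} is Euler's formula for the map.
The map has $2p_v$ angles. Each is a corner of a polygon, a flat angle, or
one of the two tips of a lune, which gives \eqref{angles}.\hfill$\square$

\section*{4. Counting over plates and cells}

Dropping the subscript $v$ from a count in Table 1 will denote its mean at
the typical vertex. This agrees with the earlier meaning of $\kappa,\psi$
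and $\tau$, and $e=\VE$. The \emph{density} of a class of objects or pairs
is its mean number per unit volume divided by $\la_V$. By Remark 2, the
density of a class of adjacent pairs can be computed from either member.
Let $q$ and $\zeta$ be the densities of plates and of cells.

An edge has two ends, so edges and $\pi$-edges have densities $e/2$ and
$x/2$. A plate has as many edges as vertices, and an edge lies in as many
cells as plates. So the adjacent vertex--plate, edge--plate and edge--cell
pairs all have density $p$. Therefore
\begin{equation}\label{coords}
x=\VE\,\xi,\qquad p=\tfrac12\VE\EP=q\,\PV.
\end{equation}
Two abbreviations are convenient:
\begin{equation}\label{sd}
\begin{aligned}
s&:=p-3q=\frac{\VE\EP}2\Bigl(1-\frac3{\PV}\Bigr),\\
\delta&:=3e-6-p=\frac{\VE}2\Bigl(6\Bigl(1-\frac2{\VE}\Bigr)-\EP\Bigr).
\end{aligned}
\end{equation}

\stmt{Lemma 3} {\itshape Every stationary tessellation has $e\ge4$,
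$0\le\kappa\le1$ and
\begin{gather}
0\le\tau\le\min[\psi,\,s],\label{A}\\
\tfrac12(e-2)<q\le e-2,\label{B}\\
\max[\,2(\psi-\tau)+3\kappa,\ 4(\psi-s)+6\kappa\,]\ \le\ x\ \le\
\min[\,e,\ \delta+\psi+3\kappa\,].\label{C}
\end{gather}
If $\xi>0$, then $q<e-2$.}

\stmt{Proof} Averaging Lemma 1 and \eqref{score} gives the bounds on $e$
and $\kappa$, the bound $\tau\le\psi$, and the first lower bound in
\eqref{C}. Clearly $x\le e$. Plate-corners have density $p-\tau$ and each
plate has at least three, so $\tau\le s$.

The vertices, edges and plates on the boundary of a cell form a map on a
topological sphere. We sum Euler's formula for these maps over the cells.
Vertex--cell pairs have density $p-e+2$, by \eqref{euler}; edge--cell pairs
have density $p$; plate--cell pairs have density $2q$. Hence
\begin{equation}\label{zeta}
2\zeta=(p-e+2)-p+2q=2q-(e-2).
\end{equation}
Now $\zeta>0$. Also, every cell has at least four plates, and at least five
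if a $\pi$-edge runs through the interior of one of its facets. So
$2q\ge4\zeta$, strictly if $\xi>0$. With \eqref{zeta}, these facts give
\eqref{B} and its strict form.

A convex polyhedron with $f_0$ apices and $f_1$ ridges satisfies
$3f_0\le2f_1\le6f_0-12$, since its graph is simple and planar with all
valencies at least $3$. Summing over the cells gives
$3a\le b\le6a-12\zeta$. Substitution from \eqref{euler}, \eqref{angles} and
\eqref{zeta} yields
\begin{align*}
0&\le b-3a=\delta+\psi+3\kappa-x,\\
0&\le6a-12\zeta-b=x-4(\psi-s)-6\kappa.
\end{align*}
These are the two remaining bounds in \eqref{C}.\hfill$\square$

\section*{5. Constraints on the cyclic parameters}

\noindent\textbf{The meaning of $\xi=0$:} A facet is a union of plates, and
it is a single plate exactly when no $\pi$-edge runs through its interior.
A tessellation is \ftf\ exactly when every facet is a single plate, hence
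exactly when it has no $\pi$-edges. By stationarity, this holds almost
surely if and only if $\xi=0$.

If there are no $\pi$-edges, \eqref{score} and $\tau_v\le\psi_v$ force
$\kappa_v=0$ and $\tau_v=\psi_v$ at every vertex. The strict part of Lemma
1 then forces $\psi_v=0$. Thus $\xi=0$ implies $\kappa=\psi=\tau=0$, and
\eqref{C} gives $\delta\ge0$. This is the bound on $\EP$ in \eqref{ftf}.

\head{The bounds on $\PV$} Since $s\ge0$ by \eqref{A}, we have
$\PV=p/q\ge3$. By \eqref{B},
\[
\frac p{e-2}\le\PV<\frac{2p}{e-2},\qquad\text{where}\quad
\frac p{e-2}=\frac{\VE\EP}{2(\VE-2)}=3-\frac\delta{e-2},
\]
and the left inequality is strict if $\xi>0$. These two bounds are below,
equal to or above $3$ and $6$ according as $\delta$ is positive, zero or
negative. This completes the proof of \eqref{ftf}, of \eqref{non} and of
the sentence that follows \eqref{non}.

\stmt{Remark 3} {\itshape We obtained the strict lower bound in \eqref{non}
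from $\mu_{ZP}>4$. Section 6 of the arXiv version of \cite{cw} presents it
as equivalent to $\mu_{ZV}>4$. That condition is in fact
$\PV>4p/(p+e-2)$, which is weaker when $\delta<0$. The bound itself is
correct, as we have just seen.}

\section*{6. Constraints on the interior parameters $\xi,\kappa,\psi$ and
$\tau$}

Dividing \eqref{C} by $e$ gives \eqref{xi}. Each lower bound in \eqref{C}
is at most each upper bound, and Table 2 displays these four comparisons.
It uses the notation
\[
R_1:=\tfrac13(\delta+4s)=e-2+p-4q,\qquad R_2:=\tfrac14e+s.
\]
By \eqref{coords}, $R_1$ and $R_2$ are the two upper bounds that appear in
\eqref{psi}.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|}
\hline
 & $x\le e$ & $x\le\delta+\psi+3\kappa$\\\hline\hline
$x\ge2(\psi-\tau)+3\kappa$ & $\tau\ge\psi-\tfrac12e+\tfrac32\kappa$
 & $\tau\ge\tfrac12(\psi-\delta)$\\\hline
$x\ge4(\psi-s)+6\kappa$ & $\psi+\tfrac32\kappa\le R_2$
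 & $\psi+\kappa\le R_1$\\\hline
\end{tabular}

\smallskip
{\small Table 2: The result of eliminating $x$ from \eqref{C}.}
\end{center}

As $\kappa\ge0$, the first row and \eqref{A} give \eqref{tau}. The last
entry and $0\le\kappa\le1$ give \eqref{kap}. The second row gives
$\psi\le\min[R_1,R_2]$. This is \eqref{psi}, because
$R_2-R_1=q-\frac14(3e-8)$ is non-negative exactly when
$\PV\le2\VE\EP/(3\VE-8)$. The proof of Theorem 1 is complete.

\head{The ranges are not empty} Cowan and Weiss also arrange their
constraints so that no stage leaves the next one without solutions. This
too can be read from Table 2.

\stmt{Lemma 4} {\itshape Let the numbers $\VE\ge4$, $\EP\ge3$ and $\PV$
satisfy \eqref{non}. Then \eqref{psi} and \eqref{tau} have a solution
$(\psi,\tau)$. For every such solution, \eqref{kap} and \eqref{xi} have a
solution $(\kappa,\xi)$ with $\xi>0$.}

\stmt{Proof} Put $e=\VE$ and define $p,q,s,\delta$ by \eqref{coords} and
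\eqref{sd}. Either line of \eqref{non} implies that $s\ge0$ and
$\delta+s=3(e-2-q)>0$. Hence $\psi=\tau=s$ solves \eqref{psi} and
\eqref{tau}.

For any solution $(\psi,\tau)$, all four entries of Table 2 hold at
$\kappa=0$. If $\delta+\psi>0$, take $\kappa=0$ and
$x=\min[e,\delta+\psi]$. Otherwise $0\le2(\psi-\tau)\le\delta+\psi\le0$, so
$\psi=\tau=-\delta<s$ and $\psi<R_1$. In that case take a small $\kappa>0$
and $x=3\kappa$. Both choices satisfy \eqref{kap} and \eqref{C} with $x>0$,
and we set $\xi=x/e$.\hfill$\square$

\section*{7. Concluding remarks}

The constraints rest on counting in two kinds of spherical map, one around
each vertex and one on the boundary of each cell. The arrangement of the
lunes around a vertex never has to be classified, because \eqref{score} is
checked one region at a time.

Theorem 1 gives necessary conditions, both here and in \cite{cw}. They are
not sufficient for a tessellation to exist. The values
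\[
\VE=4,\quad\EP=3,\quad\PV=4,\quad\psi=\tau=\tfrac32,\quad\kappa=0,\quad
\xi=\tfrac38
\]
satisfy \eqref{non}--\eqref{xi}, whereas Lemma 1 shows that $\tau<\psi$
whenever $\kappa=0<\psi$. We have not determined the exact set of
attainable parameter values.

\begin{thebibliography}{9}

\bibitem{cw}
{\sc Cowan, R. and Weiss, V.} (2013). Constraints on the fundamental
topological parameters of spatial tessellations. arXiv:1306.5862.

\bibitem{fg}
{\sc Frettl\"oh, D. and Glazyrin, A.} (2007). The lonely vertex problem.
arXiv:0710.4870.

\bibitem{mol}
{\sc M{\o}ller, J.} (1989). Random tessellations in $\R^d$.
\emph{Adv. Appl. Prob.} \textbf{21}, 37--73.

\bibitem{nwc}
{\sc Nguyen, N. L., Weiss, V. and Cowan, R.} (2015). Column tessellations.
\emph{Image Anal. Stereol.} \textbf{34}, 87--100.

\bibitem{rad}
{\sc Radecke, W.} (1980). Some mean-value relations on stationary random
mosaics in the space. \emph{Math. Nachr.} \textbf{97}, 203--210.

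\bibitem{tw}
{\sc Th\"ale, C. and Weiss, V.} (2011). The combinatorial structure of
spatial STIT tessellations. arXiv:1111.0488.

\bibitem{wc}
{\sc Weiss, V. and Cowan, R.} (2011). Topological relationships in spatial
tessellations. \emph{Adv. Appl. Prob.} \textbf{43}, 963--984.

\end{thebibliography}
\end{document}
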